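\documentclass[12pt,leqno]{amsart}
\usepackage{a4wide,amssymb,amsmath,amsthm,lmodern}
\usepackage[T1]{fontenc}

\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\End}{End}
\DeclareMathOperator{\Aut}{Aut}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\nrd}{nrd}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\cp}{cp}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Sym}{Sym}
\DeclareMathOperator{\Spec}{Spec}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\numberwithin{equation}{section}

\title{Representations of the inner forms of $SL_n(F)$}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
Let $F$ be a non-archimedean local field of residue characteristic $p$, $D$ a central division $F$-algebra of reduced degree $d$, and $R$ an algebraically closed field of characteristic $\ell\neq p$. For every irreducible smooth $R$-representation $\Pi$ of $GL_m(D)$, we compute from the Galois parameter of $\Pi$ the number and the multiplicity of the irreducible components of its restriction to $SL_m(D)$. We allow $\ell$ to divide $md$, and also $\ell=p$ if $m=1$. The dimension of the endomorphism algebra of the restriction is invariant under the Jacquet--Langlands transfer. For $m=1$, $d=2$ this is a theorem of Henniart and Vign\'eras. We deduce that reduction modulo $\ell$ maps onto the Grothendieck group of $SL_m(D)$, and we give an enhanced Langlands parametrization for $SL_1(D)$ in every characteristic.
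\end{abstract}

\maketitle
\setcounter{tocdepth}{1}
\tableofcontents

\section{Introduction}

This article extends to all inner forms of $SL_n$ the main theorem of Henniart and Vign\'eras on the quaternions of norm $1$ \cite{HVq}. Let $F$ be a non-archimedean local field of any characteristic, whose residue field has $q$ elements and characteristic $p$. Let $D$ be a central division $F$-algebra of reduced degree $d\geq1$. We put $G=GL_m(D)$, $n=md$, and we write $G^1$ for the kernel of the reduced norm $\nrd:G\to F^*$. Let $R$ be an algebraically closed field of characteristic $\ell\geq0$, with $\ell\neq p$ if $m>1$.

An irreducible smooth $R$-representation $\Pi$ of $G$ restricts to $G^1$ as a finite direct sum of irreducible representations, all with the same multiplicity $e_\Pi$. Their classes form the $L$-packet $L(\Pi)$, and the algebra $\End_{RG^1}\Pi$ has dimension $d_\Pi=e_\Pi^2\,|L(\Pi)|$. For $m=1$ and $d=2$, it is proved in \cite{HVq} that $\Pi|_{G^1}$ has length at most $2$ and that, if $\ell\neq p$, the transfer of $\Pi$ to $GL_2(F)$ has $d_\Pi$ components on $SL_2(F)$. We determine $d_\Pi$ and $e_\Pi$ for all $m$, $d$ and $\Pi$.

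Let $W_F$ be the Weil group, $\alpha:W_F\to F^*$ the reciprocity map and $W_F^1$ its kernel. The representation $\Pi$ has a parameter $\phi$, which is a family $(\sigma_r)_{r\geq1}$ of semisimple $R$-representations of $W_F$ with $\sum r\dim\sigma_r=n$. We use the Zelevinsky normalization (\S\ref{ss:class}). Let $JL(\Pi)$ be the irreducible representation of $GL_n(F)$ with the same parameter. The characters $\chi$ of $F^*$ such that $\phi\chi=\phi$ form a finite group $X_\phi$, which carries an explicit alternating bicharacter $c_\phi$ depending on $d$ (\S\ref{ss:par}). We introduce the subgroup
\[
B_\phi=\big\langle\,\alpha(w)^j\ \big|\ w\in W_F,\ j\geq1,\ \tr\textstyle\bigwedge^j\sigma_r(w)\neq0\text{ for some }r\,\big\rangle\ \subset F^*.
\]
Here is the main theorem.

\begin{theorem}\label{main}
Let $\Pi$ be an irreducible smooth $R$-representation of $G$ with parameter $\phi$. In 1), 2), 3) we suppose $\ell\neq p$.

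1) The kernel of the action of $F^*=G/G^1$ on $\End_{RG^1}\Pi$ is $B_\phi$, and $d_\Pi=[F^*:B_\phi]$.

2) The radical of $c_\phi$ has index $e_\Pi^2$ in $X_\phi$. So $\phi$ and $d$ determine the multiplicity $e_\Pi$ and the cardinality $[F^*:B_\phi]/e_\Pi^2$ of $L(\Pi)$.

3) $JL(\Pi)|_{SL_n(F)}$ has multiplicity one and length $d_\Pi$.

4) Let $m=1$ and let $\ell$ be arbitrary. Then $\phi$ consists of a single irreducible representation $\tau$ of $W_F$, and the algebras $\End_{RD^1}\Pi$ and $\End_{RW_F^1}\tau$ are isomorphic. In particular the length of $\Pi|_{D^1}$ divides $d$.
\end{theorem}

For $R=\mathbb C$ the theorem reformulates results of Hiraga--Saito \cite{HS} and Aubert--Baum--Plymen--Solleveld \cite{ABPS}, which we use. For $\ell>0$, the case $n=2$ is treated in \cite{HV25} and \cite{HVq}. For $SL_n(F)$, the prime-to-$\ell$ part of $|L(\Pi)|$ is known to be the number of self-twists of $\Pi$; see Cui \cite{Cui} and \cite[\S2]{HV25}. To our knowledge the $\ell$-part had not been determined in general, even for $D=F$.

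That part is the main difficulty, because $R$-characters do not detect it. For example, take $G=GL_\ell(F)$ and $\sigma_1$ trivial of dimension $\ell$. Then $X_\phi$ is trivial, but $\det(1-T\sigma_1(w))=1-T^\ell$, so $B_\phi=(F^*)^\ell$. The $L$-packet has $\ell^2$ elements if $\ell$ divides $q-1$, and $\ell$ elements otherwise. For $\ell=2$ it is the packet of size $4$ found in \cite{HV25}.

The analogous problem for the finite groups $SL_n(\mathbb F_q)$ was solved by Kleshchev and Tiep \cite{KT}. In \S\ref{pre} we bound $d_\Pi$ from below by lifting to characteristic $0$, as in the finite case. For the opposite bound we map the Grothendieck ring of the groups $GL_m(D)$ to a polynomial ring, by means of traces, and use an argument of algebraic independence.

\bigskip
In \S\ref{s:red} we apply the theorem to reduction modulo $\ell$.

\begin{theorem}\label{red}
Let $\ell\neq p$ be a prime number.

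1) In the Grothendieck group, every irreducible smooth $\mathbb F_\ell^{ac}$-representation $\pi$ of $G^1$ is a $\mathbb Z$-linear combination of reductions of integral irreducible $\mathbb Q_\ell^{ac}$-representations of $G^1$. If $\pi$ occurs in a supercuspidal representation of $G$, in particular if $m=1$, then $\pi$ lifts to $\mathbb Q_\ell^{ac}$.

2) For every $d$, the irreducible smooth $\mathbb Q_\ell^{ac}$-representations of $D^1$ remain irreducible modulo $\ell$.
\end{theorem}

For $n=2$ see \cite{HV25}, \cite{HVq}. The existence of virtual lifts for a general reductive group is mentioned as an open problem in the introduction of \cite{HV25}.

In \S\ref{CLE} we turn to enhanced Langlands parameters. It is observed in \cite[\S5]{HVq} that for $\ell=2$ the centralizer of the parameter has too few characters. We show that the expected parametrization holds for all $d$ and $\ell$ if the centralizer is taken as a group scheme. The appendix \S\ref{app} constructs the ring homomorphism used in \S\ref{pre}.

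\section{Notation and background}

\subsection{}\label{not}
Representations are smooth, and $\ell\neq p$ unless we say otherwise. We fix a square root of $p$ in $R$. We write $\mathfrak p_F$ for the maximal ideal of $O_F$, $\nu$ for the normalized absolute value seen as an $R$-character of $F^*$, and $V\chi$ for the twist of $V$ by $\chi\circ\nrd$ or $\chi\circ\alpha$. The sum over $m\geq0$ of the Grothendieck groups of finite length representations of $GL_m(D)$ is a commutative ring $\mathcal G_R$ for normalized parabolic induction. For each $n\geq1$ we fix a central division $F$-algebra $D_n$ of reduced degree $n$. An element is \emph{regular} if its reduced characteristic polynomial is separable.

The restriction to $G^1$ of an irreducible representation of $G$ is semisimple of finite length. Every irreducible representation of $G^1$ lies in some $L(\Pi)$, and $\Pi$ is unique up to twist \cite[\S\S2--3]{HV25}.

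When $\ell=0$, a representation of finite length is defined over a countable algebraically closed subfield of $R$. We transport the complex theory by embedding that subfield in $\mathbb C$ with $\sqrt p>0$.

When $\ell>0$, let $K$ be an algebraic closure of the fraction field $K_0$ of the Witt ring of $R$, with a compatible choice of $\sqrt p$. A $K$-representation of finite length is \emph{integral} if it has a model with a stable admissible lattice over a finite extension of $K_0$. Its subquotients are then integral. The semisimplified reduction $r_\ell$ is additive and commutes with traces and with parabolic induction \cite{V96}. A \emph{lift} of an irreducible $V$ is an integral $\tilde V$ with $r_\ell\tilde V=V$. The Teichm\"uller lift of a character $\chi$ is written $\tilde\chi$.

\subsection{}\label{ss:par}
A \emph{pair} $(\tau,r)$ consists of the class of an irreducible $R$-representation $\tau$ of $W_F$ and an integer $r\geq1$. Its degree is $r\dim\tau$, and it is \emph{relevant} if $d$ divides its degree. A \emph{parameter} is a finite formal sum
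\[
\phi=\sum_ik_i\,(\tau_i,r_i),\qquad k_i\geq1,
\]
of distinct pairs. It is relevant if all its pairs are. We put
\[
\sigma_r=\bigoplus_{r_i=r}\tau_i^{\oplus k_i},\qquad \deg\phi=\sum_r r\dim\sigma_r,\qquad h(\phi)=\sum_rr^2\dim\sigma_r\leq(\deg\phi)^2.
\]

The group $B_\phi$ is open of finite index in $F^*$. Indeed, choose $r$ with $N=\dim\sigma_r>0$. Then $B_\phi$ contains $(F^*)^N$. Let $j$ be the $\ell$-part of $N$ (with $j=1$ if $\ell=0$). As $\binom Nj\neq0$ in $R$, the group $B_\phi$ contains $\alpha(\ker\sigma_r)^j$, which is open because $j$ is prime to $p$. A semisimple representation is determined by its characteristic polynomials, so
\begin{equation}\label{eq:X}
X_\phi=\Hom(F^*/B_\phi,R^*).
\end{equation}

Suppose $\phi$ relevant. On $\Aut\phi=\prod_r\Aut\sigma_r=\prod_iGL_{k_i}(R)$ we define the character
\[
\delta((g_i))=\prod_i\det(g_i)^{r_i\dim\tau_i/d}.
\]
For $\chi\in X_\phi$ choose $A_\chi\in\prod_rGL(\sigma_r)$ inducing isomorphisms $\sigma_r\to\sigma_r\chi$, and put
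\[
c_\phi(\chi,\chi')=\delta(A_\chi A_{\chi'}A_\chi^{-1}A_{\chi'}^{-1}).
\]
Conjugation by $A_\chi$ preserves $\delta$. So $c_\phi$ is the commutator pairing of a central extension of $X_\phi$ by $R^*$. It is an alternating bicharacter, independent of the choices. Since $\delta^d$ extends to the character $\prod_r\det^r$ of $\prod_rGL(\sigma_r)$, we have $c_\phi^d=1$.

\subsection{}\label{ss:class}
To a relevant pair $(\tau,r)$ of degree $md$ is attached an irreducible representation $Z_D(\tau,r)$ of $GL_m(D)$. This gives a bijection, compatible with twisting, from the relevant pairs to the representations attached to supercuspidal segments (the super-Speh representations). These include the supercuspidal representations, hence all irreducible representations if $m=1$.

If $\ell=0$, then $Z_D(\tau,r)$ is the Aubert dual \cite{Au} of the essentially square integrable representation corresponding to $\tau\otimes\Sym^{r-1}$ by the Langlands and Jacquet--Langlands correspondences \cite{DKV}, \cite{B02}. Modulo properly induced representations, duality is multiplication by a sign. So on regular elliptic classes the characters of $Z_D(\tau,r)$ and $Z_{D_{md}}(\tau,r)$ agree up to a sign depending only on $(\tau,r)$ and $D$.

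If $\ell>0$, the bijection is characterized by
\begin{equation}\label{eq:lift}
Z_D(\tilde\tau,\tilde r)\text{ lifts }Z_D(\tau,r)\iff\tilde\tau\text{ lifts }\tau\text{ and }\tilde r=r.
\end{equation}
This combines the modular Langlands correspondence of Vign\'eras \cite{V01} with the modular Jacquet--Langlands correspondence of Dat \cite{Dat} and M\'inguez--S\'echerre \cite[\S1]{MS17}. These references treat $R=\mathbb F_\ell^{ac}$. The general case follows, because irreducible representations of $W_F$ and supercuspidal representations are unramified twists of representations defined over the algebraic closure of the prime field.

For a relevant parameter put $M_D(\phi)=\prod_iZ_D(\tau_i,r_i)^{k_i}\in\mathcal G_R$. The classification by supercuspidal multisegments \cite[\S\S8--9]{MS14} is a bijection $\phi\mapsto\Pi_D(\phi)$, from the relevant parameters of degree $md$ to the classes of irreducible representations of $GL_m(D)$, such that
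\begin{equation}\label{eq:tri}
M_D(\phi)=\Pi_D(\phi)+\sum_\psi a_{\phi\psi}\Pi_D(\psi),\qquad
\Pi_D(\phi)=M_D(\phi)+\sum_\psi b_{\phi\psi}M_D(\psi).
\end{equation}
The sums are finite, with integer coefficients. They involve only parameters $\psi$ with $h(\psi)>h(\phi)$ whose pairs have the form $(\tau_i\nu^{j/2},r)$, $j\in\mathbb Z$. (The classification factors over the inertial classes of supercuspidal representations. On one class, the triangularity in \emph{loc.\ cit.} says that the partition formed by the lengths of the segments increases strictly for the dominance order. So the sum of their squares increases.) Property \eqref{eq:tri} determines the bijection, hence $\Pi_D(\phi\chi)=\Pi_D(\phi)\chi$. We call $\phi$ the parameter of $\Pi_D(\phi)$, and we put $JL(\Pi_D(\phi))=\Pi_F(\phi)$.

\section{Proof of the main theorem}\label{pre}

\subsection{}\label{ss:cliff}
We begin with a form of Clifford theory; for $R=\mathbb C$ compare \cite[Ch.~2]{HS}. Let $\Gamma$ be $G$ or $W_F$, mapped onto $F^*$ by $\nrd$ or $\alpha$. Let $A$ be $F^*$ or a finite discrete quotient of $F^*$, and let $H$ be the kernel of $\Gamma\to A$. Let $V$ be an irreducible representation of $\Gamma$. In Proposition \ref{cliff} and Lemma \ref{free} we allow $\ell=p$ for representations of finite dimension.

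The restriction $V|_H$ is semisimple of finite length. The classes of its components have a common multiplicity $e$ and a common stabilizer $S\subset A$. The group $A$ acts by conjugation on $\mathcal E=\End_{RH}V$. The kernel $B$ of this action is open, as $V$ is finitely generated over $H$ and $\mathcal E$ has finite dimension.

\begin{proposition}\label{cliff}
1) We have $[S:B]=e^2$, this integer is non-zero in $R$, and $\mathcal E\simeq R[A/B]$ as a representation of $A$.

2) The characters $\chi$ of $A$ admitting an isomorphism $I_\chi:V\to V\chi$ are those trivial on $B$. The scalars $I_\chi I_{\chi'}I_\chi^{-1}I_{\chi'}^{-1}$ define a bicharacter on them. Its radical consists of the characters trivial on $S$, and has index $e^2$.
\end{proposition}

\begin{proof}
The algebra $\mathcal E$ is a product of copies of $M_e(R)$, permuted transitively by $A$ with stabilizer $S$. Fix one factor. An element $s\in S$ acts on it as conjugation by some $u_s\in GL_e(R)$. As $A$ is abelian, $u_s$ is scalar if and only if $s\in B$. The corresponding isotypic component of $V|_H$ is irreducible under the inverse image of $S$. So the projective representation $s\mapsto u_s$ is irreducible, and the $u_s$ span $M_e(R)$.

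The commutators $\langle s,t\rangle=u_su_tu_s^{-1}u_t^{-1}$ are scalars, and therefore define a non-degenerate bicharacter of $S/B$. Thus the $u_t$, $t\in S/B$, are eigenvectors of $S$ with distinct characters $\langle\cdot,t\rangle$, and they form a basis of $M_e(R)$. So $S/B$ has order $e^2$ and has $e^2$ characters, whence $e\neq0$ in $R$ and $M_e(R)\simeq R[S/B]$. Inducing to $A$ gives 1).

An isomorphism $V\to V\chi$ is the same thing as an eigenvector of $A$ in $\mathcal E$ with character $\chi^{-1}$. By 1) it exists exactly when $\chi$ is trivial on $B$. The component of $I_\chi$ in the chosen factor is a multiple of $u_t$, where $\langle\cdot,t\rangle=\chi^{-1}|_S$. Every $t$ occurs, since characters of $S/B$ extend to $A/B$. This gives 2).
\end{proof}

For $A=F^*$ we write $B_V$, $X_V$, $c_V$ for the kernel, the group of characters and the bicharacter. For $\Pi=\Pi_D(\phi)$ we have $X_\Pi=X_\phi$ and $d_\Pi=[F^*:B_\Pi]$. So parts 1) and 2) of Theorem \ref{main} follow from:
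\begin{equation}\label{eq:goal}
B_\Pi=B_\phi,\quad\text{and $c_\Pi$, $c_\phi$ have the same radical.}
\end{equation}

\subsection{}\label{ss:zero}
Suppose $\ell=0$; we may take $R=\mathbb C$. Then $B_\Pi=B_\phi$ by \eqref{eq:X} and Proposition \ref{cliff}. The Aubert dual $\Pi'$ of $\Pi$ has Langlands parameter $\bigoplus_r\sigma_r\otimes\Sym^{r-1}$. Duality commutes with restriction to $G^1$ and with conjugation by $G$, and preserves irreducibility up to sign \cite{Au}. So the members of $L(\Pi)$ and of $L(\Pi')$ have the same stabilizer, and $c_\Pi$, $c_{\Pi'}$ have the same radical.

Let $\mathcal S$ be the component group of the centralizer in $SL_n(\mathbb C)$ of the projective Langlands parameter. The inner form $G$ defines a character $z\mapsto z^{mb}$ of the centre $\mu_n$, with $b$ prime to $d$. By \cite[Theorem 3.1]{ABPS}, which rests on \cite[Lemma 12.5]{HS}, $\End_{G^1}\Pi'$ is isomorphic to the factor of $\mathbb C[\mathcal S]$ on which $\mu_n$ acts by this character. Under this isomorphism the line of $I_\chi$ corresponds to the line of $A_\chi$, rescaled to lie in $SL_n(\mathbb C)$. The commutators of the $A_\chi$ have their classes in the image of $\mu_n$. On $\Aut\phi\cap SL_n(\mathbb C)$ the character $\delta$ has finite order, so it is trivial on the identity component, and $\delta(z)=z^m$ for $z\in\mu_n$. Therefore $c_{\Pi'}=c_\phi^b$. As $c_\phi^d=1$, this proves \eqref{eq:goal} for $\ell=0$.

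\subsection{}\label{ss:Q}
From here to the end of \S\ref{ss:low}, $\ell$ is a prime number. Let $Q$ be a finite discrete quotient of $F^*$ which is an $\ell$-group. For $a\in Q$ let $\Gamma(a)$ be its inverse image in $\Gamma$, and put $H=\Gamma(1)$. For $V$ irreducible over $R$ or over $K$, let $Q_V$ be the image of $B_V$ in $Q$, and $Q_V^k$ the group of $k$-th powers in $Q_V$.

\begin{lemma}\label{free}
Let $V$ be an irreducible $R$-representation of $\Gamma$. Then $V|_H$ has multiplicity one. The class of each component has stabilizer $Q_V$ in $Q$, and is fixed under twisting by $X_V$. If $V'$ is irreducible and not isomorphic to $V$, then $V|_H$ and $V'|_H$ have no common component.
\end{lemma}

\begin{proof}
Taking $H$-invariants in $R[F^*/B_V]$ gives $\End_{RH}V\simeq R[Q/Q_V]$. Apply Proposition \ref{cliff} with $A=Q$. Then $B=Q_V$, and $e^2$ is a power of $\ell$ which is non-zero in $R$. So $e=1$ and $S=Q_V$. Twisting commutes with the transitive action of $Q$ on the components, so it is given by a homomorphism $X_V\to Q/Q_V$. This is trivial because $|X_V|$ is prime to $\ell$. Finally, a common component would embed $V'$ in $\ind_H^\Gamma(V|_H)=V\otimes R[Q]$, all of whose irreducible subquotients are isomorphic to $V$.
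\end{proof}

In the next lemma $f$ is an element of the Hecke algebra of $G$ over $R$, or of the group algebra $R[\Gamma]$ if the representations have finite dimension.

\begin{lemma}\label{trace}
Let $V_1,\dots,V_k$ be inequivalent irreducible $R$-representations of $\Gamma$, and $a\in Q$.

1) If $a\notin Q_{V_1}$, then $\tr V_1(f)=0$ for every $f$ supported in $\Gamma(a)$.

2) If $a\in Q_{V_1}$, some $f$ supported in $\Gamma(a)$ acts on $V_1$ as an idempotent of rank one, and on $V_2,\dots,V_k$ as $0$.
\end{lemma}

\begin{proof}
In case 1), $f$ maps each component of $V_1|_H$ into a different one. In case 2), choose $g\in\Gamma(a)$, a component $U$ of $V_1|_H$, a vector $v\in U$ and a smooth linear form $\lambda$ on $U$ with $\lambda(v)=1$. Then $g^{-1}v\in U$. By Lemma \ref{free} and the density theorem, some $f'$ supported in $H$ acts on $U$ by $x\mapsto\lambda(x)g^{-1}v$ and kills all the other components of the $V_i|_H$. Take $f=gf'$.
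\end{proof}

\begin{lemma}\label{galois}
The image $Q_\phi$ of $B_\phi$ in $Q$ is $\prod_iQ_{\tau_i}^{k_i}$.
\end{lemma}

\begin{proof}
Let $w\in W_F(a)$, let $o_i$ be the order of $a$ in $Q/Q_{\tau_i}$, and let $k_i'$ be the $\ell$-part of $k_i$. The element $w$ permutes the components of $\tau_i|_H$ in cycles of length $o_i$. So $\det(1-T\tau_i(w))$ is a polynomial in $T^{o_i}$, and its $k_i$-th power is a polynomial in $T^{o_ik_i'}$. Since $a^{o_ik_i'}\in Q_{\tau_i}^{k_i}$, we get $a^j\in\prod_iQ_{\tau_i}^{k_i}$ whenever $T^j$ occurs in $\det(1-T\sigma_r(w))$. This is one inclusion.

Conversely let $a\in Q_{\tau_i}$ and $r=r_i$. Lemma \ref{trace} gives $f=\sum x_sw_s$, with $x_s\in R$ and $w_s\in W_F(a)$, such that $\det(1-T\sigma_r(f))=(1-T)^{k_i}$. Amitsur's formula \cite{Am} reads
\[
\det(1-T\sigma_r(f))=\prod_u\det\big(1-T^{|u|}x_u\sigma_r(w_u)\big)\quad\text{in }R[[T]].
\]
Here $u$ runs over the Lyndon words in the indices $s$, $|u|$ is the length of $u$, and $x_u$, $w_u$ are the corresponding products. As $w_u\in W_F(a^{|u|})$, each factor involves only powers $T^j$ with $a^j\in Q_\phi$. The same is then true of the product, so $a^{k_i}\in Q_\phi$.
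\end{proof}

An open subgroup of finite index of $F^*$ is determined by the $R$-characters trivial on it and by its images in the groups $Q$. In view of \eqref{eq:X}, we get $B_\phi=B_\tau$ when $\phi=(\tau,r)$, and the equality $B_\Pi=B_\phi$ is reduced to
\begin{equation}\label{eq:Q}
Q_\Pi=\prod_iQ_{\tau_i}^{k_i}\quad\text{for every }Q.
\end{equation}

\subsection{}
We need four lemmas on lifts.

\begin{lemma}\label{one}
Let $\tilde V$ be an integral irreducible $K$-representation of $\Gamma$, and $V$ an irreducible representation occurring exactly once in $r_\ell\tilde V$.

1) We have $Q_V\subset Q_{\tilde V}$.

2) If $\tilde\chi\in X_{\tilde V}$ for all $\chi\in X_V$, then $c_{\tilde V}(\tilde\chi,\tilde\chi')$ is the Teichm\"uller lift of $c_V(\chi,\chi')$.
\end{lemma}

\begin{proof}
1) Let $a\in Q_V$. By Lemma \ref{trace} some $f$ supported in $\Gamma(a)$ has trace $1$ on $r_\ell\tilde V$. A lift $\tilde f$ supported in $\Gamma(a)$ has non-zero trace on $\tilde V$. A $K$-character $\eta$ of $Q/Q_{\tilde V}$ fixes $\tilde V$ and multiplies that trace by $\eta(a)$. So $\eta(a)=1$ for all $\eta$.

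2) Rescale the $I_{\tilde\chi}$ to have finite order. They commute up to roots of unity, so they generate a finite group. Summing the translates of a $\Gamma$-stable lattice, we get a lattice stable under $\Gamma$ and the $I_{\tilde\chi}$. In its reduction, take a subquotient which is simple for all these operators and has $V$ as a constituent. Its $\Gamma$-socle is stable, so it is semisimple over $\Gamma$. Its $V$-isotypic part is stable, so it is equal to $V$. Thus the $I_{\tilde\chi}$ induce isomorphisms $V\to V\chi$. Their commutators are roots of unity of order prime to $\ell$, and the result follows.
\end{proof}

\begin{lemma}\label{good}
Let $V$ be an irreducible $R$-representation of $W_F$ or $D_n^*$. It has a lift $\tilde V$ such that, for every normal subgroup $N$, reduction is a bijection from the classes of components of $\tilde V|_N$ to those of $V|_N$. For such a lift, which we call \emph{good}, $B_{\tilde V}=B_V$.
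\end{lemma}

\begin{proof}
After an unramified twist, $V$ factors through a finite solvable group. Isaacs \cite[\S\S7, 10]{Is} attaches to every finite solvable group a set $B_{\ell'}$ of ordinary irreducible characters with two properties. Reduction maps it bijectively onto the irreducible Brauer characters. The constituents of its members on a normal subgroup belong to the set $B_{\ell'}$ of that subgroup. This gives $\tilde V$.

Let $\Gamma^1$ be the kernel of $\Gamma\to F^*$. The $\Gamma^1$-endomorphism algebras of $\tilde V$ and $V$ have the same dimension, so $B_{\tilde V}$ and $B_V$ have the same index. For a stable lattice $L$, the equivariant injection $\End_{\Gamma^1}(L)\otimes R\to\End_{R\Gamma^1}V$ is then bijective. So $B_{\tilde V}\subset B_V$, and they are equal.
\end{proof}

\begin{lemma}\label{segment}
For a relevant pair $(\tau,r)$ of degree $n$, we have $Q_{Z_D(\tau,r)}\subset Q_\tau\subset Q_{Z_{D_n}(\tau,r)}$.
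\end{lemma}

\begin{proof}
In characteristic $0$, the representations $\tilde\tau$, $Z_D(\tilde\tau,r)$, $Z_{D_n}(\tilde\tau,r)$ have the same self-twists, hence the same group $B$. Take a good lift $\tilde\tau$ of $\tau$. By \eqref{eq:lift} and Lemma \ref{one}, $Q_{Z_D(\tau,r)}\subset Q_{\tilde\tau}=Q_\tau$. Next take a good lift of $Z_{D_n}(\tau,r)$. By \eqref{eq:lift} it is $Z_{D_n}(\tilde\tau',r)$ for a lift $\tilde\tau'$ of $\tau$. Then $Q_\tau\subset Q_{\tilde\tau'}=Q_{Z_{D_n}(\tau,r)}$.
\end{proof}

A \emph{termwise lift} of $\phi$ is a $K$-parameter obtained by replacing each term $k_i(\tau_i,r_i)$ by a sum of $k_i$ pairs $(\tilde\tau_{ij},r_i)$, where $\tilde\tau_{ij}$ lifts $\tau_i$.

\begin{lemma}\label{term}
If $\tilde\phi$ is a termwise lift of $\phi$, then $\Pi_D(\tilde\phi)$ is integral. Its reduction is the sum of $\Pi_D(\phi)$ and of representations $\Pi_D(\psi)$ with $h(\psi)>h(\phi)$.
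\end{lemma}

\begin{proof}
By \eqref{eq:lift}, $M_D(\tilde\phi)$ is integral with reduction $M_D(\phi)$. Each $\tilde\psi$ in the second formula \eqref{eq:tri} for $\tilde\phi$ is a termwise lift of some $\psi$, and $h(\psi)=h(\tilde\psi)>h(\phi)$. Reduce that formula, then apply the first formula \eqref{eq:tri} over $R$.
\end{proof}

\subsection{}\label{ss:up}
Let $\Pi=\Pi_D(\phi)$. We first show that $c_\Pi$ and $c_\phi$ have the same radical. The group $X_\phi$ permutes the pairs $(\tau_i,r_i)$ and preserves the $k_i$. In each orbit choose one pair and a good lift $\tilde\tau_i$. If $\chi$ fixes $\tau_i$ then $\tilde\chi$ fixes $\tilde\tau_i$, because $B_{\tilde\tau_i}=B_{\tau_i}$. So we may lift $\tau_i\chi$ to $\tilde\tau_i\tilde\chi$ for all $\chi\in X_\phi$. We obtain a termwise lift $\tilde\phi$ fixed by the Teichm\"uller lift $\tilde X$ of $X_\phi$.

Any element of $X_{\tilde\phi}$ reduces to an element of $X_\phi$. So $\tilde X$ is the prime-to-$\ell$ part of $X_{\tilde\phi}$, and it is orthogonal to the $\ell$-part for any bicharacter. By \S\ref{ss:zero}, the restrictions of $c_{\Pi_D(\tilde\phi)}$ and $c_{\tilde\phi}$ to $\tilde X$ have the same radical. The first is the Teichm\"uller lift of $c_\Pi$, by Lemmas \ref{one} and \ref{term}. The second is that of $c_\phi$. Indeed the stable lattices of $\tilde\tau_i$ are homothetic, so the $A_{\tilde\chi}$ can be chosen to preserve the sum of such lattices, and $\delta$ commutes with reduction. This proves the assertion.

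\medskip
We now prove the inclusion $\subset$ in \eqref{eq:Q}. Let $\eta$ be a $K$-character of $Q$ trivial on $\prod_iQ_{\tau_i}^{k_i}$. Its reduction is trivial. For good lifts $\tilde\tau_i$, the character $\eta^{k_i}$ is trivial on $B_{\tilde\tau_i}$, so it fixes $\tilde\tau_i$. Hence
\[
\tilde\phi=\sum_i\ \sum_{j=0}^{k_i-1}(\tilde\tau_i\eta^j,r_i)
\]
is a termwise lift of $\phi$ fixed by $\eta$. So $\eta$ is trivial on $Q_{\Pi_D(\tilde\phi)}$, which contains $Q_\Pi$ by Lemmas \ref{one} and \ref{term}. As $\eta$ is arbitrary, the inclusion follows.

\subsection{}\label{ss:low}
We prove the inclusion $\supset$ in \eqref{eq:Q}. Enlarge the list of pairs $(\tau_i,r_i)$, allowing $k_i=0$, so that it contains all the pairs occurring in the second formula \eqref{eq:tri}. Put
\[
n_i=r_i\dim\tau_i,\qquad Z_i=Z_D(\tau_i,r_i),\qquad Z_i'=Z_{D_{n_i}}(\tau_i,r_i).
\]
Then $\Pi=\mathsf F((Z_i)_i)$ in $\mathcal G_R$, for a polynomial $\mathsf F((Y_i)_i)$ over $\mathbb Z$ in which $\prod_iY_i^{k_i}$ has coefficient $1$.

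For $a\in Q_{\tau_i}$, let $t_{i,a}$ be the function on $\bigsqcup_{d|N}D_N^*$ equal to $\tr Z_i'$ on $D_{n_i}^*(a)$ and to $0$ elsewhere. The $Z_i'$ are pairwise inequivalent and $Q_{\tau_i}\subset Q_{Z_i'}$ (Lemma \ref{segment}). So the $t_{i,a}$ are linearly independent, by Lemma \ref{trace}. They are locally constant class functions, and regular elements are dense. We can therefore choose regular elements $\gamma_1,\dots,\gamma_s$, with distinct reduced characteristic polynomials, on which the $t_{i,a}$ remain linearly independent.

Proposition \ref{Phi} of the appendix, applied to these elements and to the pairs $(\tau_i,r_i)$, gives a ring homomorphism
\[
\Phi:\mathcal G_R\to R[T_1,\dots,T_s],\qquad\Phi(V)=\sum_{\mathbf v}\tr V(f_{\mathbf v})\,T^{\mathbf v}.
\]
Grade the polynomial ring by $Q$, giving $T_j$ the image of $\nrd\gamma_j$ as its degree. The pro-$p$ group $1+\mathfrak p_F$ has trivial image in $Q$. So $f_{\mathbf v}$ is supported in the fibre over the $Q$-degree of $T^{\mathbf v}$, and Lemma \ref{trace} gives:
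\begin{equation}\label{eq:deg}
\text{for $V$ irreducible, the non-zero components of $\Phi(V)$ have their degrees in $Q_V$.}
\end{equation}
By Lemma \ref{segment} we can thus write $\Phi(Z_i)=\sum_{a\in Q_{\tau_i}}z_{i,a}$, with $z_{i,a}$ of $Q$-degree $a$. The polynomial $z_{i,a}$ has no constant term. By Proposition \ref{Phi} its linear part is $\pm\sum_ju_jt_{i,a}(\gamma_j)T_j$, with $u_j\in R^*$. These linear forms are linearly independent. So the $z_{i,a}$ are algebraically independent over $R$, as one sees on the terms of lowest degree of a relation.

Choose $a_i\in Q_{\tau_i}$ for each $i$, and expand
\[
\Phi(\Pi)=\mathsf F\Big(\big(\textstyle\sum_az_{i,a}\big)_i\Big)
\]
as a polynomial in the $z_{i,a}$. The monomial $\prod_iz_{i,a_i}^{k_i}$ can only come from $\prod_iY_i^{k_i}$, and its coefficient is $1$. By algebraic independence, the component of $\Phi(\Pi)$ of $Q$-degree $\prod_ia_i^{k_i}$ is not zero. By \eqref{eq:deg}, $\prod_ia_i^{k_i}\in Q_\Pi$.

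This proves \eqref{eq:Q}, hence \eqref{eq:goal} and parts 1), 2) of Theorem \ref{main}.

\subsection{}\label{ss:end}
The group $B_\phi$ does not depend on $D$, and for $D=F$ we have $c_\phi=c_\phi^d=1$. This gives part 3).

Let $m=1$ and $\ell\neq p$. A relevant parameter of degree $d$ is a single pair $(\tau,r)$. Then $B_\phi=B_\tau$, and $c_\phi=c_\tau$ because $\delta$ is the identity of $R^*$. By Proposition \ref{cliff}, $\Pi|_{D^1}$ and $\tau|_{W_F^1}$ have the same number of classes of components and the same multiplicity. So their endomorphism algebras are isomorphic. Their common length divides $\dim\tau$, which divides $d$.

There remains the elementary case $m=1$, $\ell=p$. Let $k_D$ be the residue field of $D$. A normal pro-$p$ subgroup acts trivially on an irreducible representation, so $\Pi$ factors through the tame quotient $k_D^*\rtimes\mathbb Z$ of $D^*$. Its restriction to $k_D^*$ is the sum of the characters in one Frobenius orbit $\{\lambda^{q^i}\}_{0\leq i<f}$, with $f$ dividing $d$. The orbit determines $\Pi$ up to unramified twist. In the same way it determines, up to unramified twist, an irreducible representation $\tau$ of $W_F$ of dimension $f$, on which inertia acts through its tame quotient $k_D^*$. The parameter of $\Pi$ is $(\tau,d/f)$; the normalization of the unramified twist plays no role here.

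Both $D^1$ and $W_F^1$ act through $(k_D^*)^{q-1}$, onto which they map. So both restrictions are $\bigoplus_i\lambda^{q^i}|_{(k_D^*)^{q-1}}$, and part 4) follows. The irreducible representations of $D^1$ are here the characters of this cyclic group of order $(q^d-1)/(q-1)$. Theorem \ref{main} is proved.

\section{Reduction modulo $\ell$}\label{s:red}

We prove Theorem \ref{red}. Here $R=\mathbb F_\ell^{ac}$, and we can replace $K$ by $\mathbb Q_\ell^{ac}$. Call a $K$-parameter \emph{primary} if each irreducible representation of $W_F$ in it is integral with isotypic reduction. Its reduction is obtained by replacing $(\tilde\sigma,r)$ by $k(\tau,r)$ when $r_\ell\tilde\sigma=k\tau$. This does not change $h$.

\begin{lemma}\label{primary}
The conclusion of Lemma \ref{term} holds for every primary $\tilde\phi$ whose reduction $\phi$ is relevant.
\end{lemma}

\begin{proof}
Put $M_D(\psi)=0$ if $\psi$ is not relevant. We claim that for a relevant pair $(\tilde\sigma,r)$ with $r_\ell\tilde\sigma=k\tau$,
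\begin{equation}\label{eq:prim}
r_\ell Z_D(\tilde\sigma,r)=\pm M_D(k(\tau,r))+\text{a combination of $M_D(\psi)$ with greater $h$.}
\end{equation}
As $h$ is additive, the proof of Lemma \ref{term} then applies. The coefficient $\pm1$ which it gives for $\Pi_D(\phi)$ is a multiplicity, so it is $1$.

Let first $D=F$. The cuspidal representation attached to $\tilde\sigma$ has an irreducible cuspidal reduction $\rho$, whose supercuspidal support corresponds to $k\tau$ \cite{V01}. By \cite[\S9]{MS14}, $r_\ell Z_F(\tilde\sigma,r)$ is the representation attached to the segment of length $r$ centred at $\rho$, and its supercuspidal multisegment corresponds to $k(\tau,r)$. So \eqref{eq:prim} is an instance of \eqref{eq:tri}.

In general, the Langlands--Jacquet ring homomorphism \cite{B07} sends each $Z_F(\tilde\sigma,r)$ to $\pm Z_D(\tilde\sigma,r)$ if the pair is relevant, and to $0$ otherwise. By \cite[\S1]{MS17} it sends integral virtual representations with zero reduction to representations of the same kind. Lift termwise the right side of \eqref{eq:prim} for $F$, subtract $Z_F(\tilde\sigma,r)$, and apply this homomorphism. We get \eqref{eq:prim} for $D$.
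\end{proof}

\begin{lemma}\label{kappa}
Let $E/F$ be finite separable and let $k\geq1$ have $\ell$-part $k'$. There is a $K$-representation $\kappa$ of $W_E$ of dimension $k$, whose image is a finite $\ell$-group, and which is fixed by all characters of $E^*$ of order dividing $k'$.
\end{lemma}

\begin{proof}
Let $q_E$ be the cardinality of the residue field of $E$, let $y$ be the $\ell$-part of $q_E-1$, and put $g=\gcd(k',y)$. Let $E'/E$ be unramified of degree $k'$. As $gy$ divides $q_E^{k'}-1$, there is a tame character $\theta$ of $E'^*$ of order $gy$, trivial on a uniformizer of $E$. The character $\theta^{q_E-1}$ has order $g$. So it is $\eta\circ N_{E'/E}$, for a tame character $\eta$ of order $g$ trivial on that uniformizer. As $\theta^{q_E}$ is conjugate to $\theta$, the representation $\ind_{W_{E'}}^{W_E}\theta$ is fixed by $\eta$. It is also fixed by the unramified characters of order dividing $k'$. Together with $\eta$, these generate all the characters of order dividing $k'$. Take for $\kappa$ the sum of $k/k'$ copies of it.
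\end{proof}

\begin{proposition}\label{best}
Every relevant $\phi$ is the reduction of a primary $\tilde\phi$ such that the length of $\Pi_D(\tilde\phi)|_{G^1}$ is a multiple of the length of $\Pi_D(\phi)|_{G^1}$.
\end{proposition}

\begin{proof}
Let $Y$ be the group of $K$-characters of $F^*/B_\phi$ of $\ell$-power order. Consider a term $k(\tau,r)$ of $\phi$. Let $E/F$ be the abelian extension whose Galois group is the $\ell$-part of $F^*/B_\tau$. By Lemmas \ref{free} and \ref{good}, a good lift of $\tau$ has the form $\ind_{W_E}^{W_F}\tilde\xi$, where $\tilde\xi$ is fixed by $\tilde\chi$ for all $\chi\in X_\tau$. With $\kappa$ as in Lemma \ref{kappa}, put
\[
\tilde\sigma=\ind_{W_E}^{W_F}(\tilde\xi\otimes\kappa).
\]
It is semisimple with reduction $k\tau$, and it is fixed by these $\tilde\chi$.

Let $\eta\in Y$. By Lemma \ref{galois}, $\eta^{k'}$ is trivial on $B_\tau$, hence on $W_E$. So there is an isomorphism $a_\eta:\kappa\to\kappa\eta$. It induces an isomorphism $A_\eta:\tilde\sigma\to\tilde\sigma\eta$, and the commutator of $A_\eta$, $A_{\eta'}$ is induced by that of $a_\eta$, $a_{\eta'}$. Consider the parameter formed by $\tilde\sigma$ in position $r$, and its character $\delta$. The algebraic character $x\mapsto\delta(\ind(1\otimes x))$ of the connected group $\Aut\kappa$ has $d$-th power $\det(x)^{r\dim\tau}$. As $d$ divides $r\dim\tau$, it is a power of $\det$. So it is trivial on the commutator of $a_\eta$, $a_{\eta'}$.

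Do this for one term in each $X_\phi$-orbit and transport by twisting, as in \S\ref{ss:up}. We get a primary $\tilde\phi$ with reduction $\phi$. It is fixed by $Y$ and by the Teichm\"uller lift of $X_\phi$, and $Y$ is isotropic for $c_{\tilde\phi}$.

Put $\Pi=\Pi_D(\phi)$ and $\tilde\Pi=\Pi_D(\tilde\phi)$. The length of $\Pi|_{G^1}$ is $d_\Pi/e_\Pi=|Y|\,|X_0|$, where $X_0$ is a maximal isotropic subgroup for $c_\Pi$. The length of $\tilde\Pi|_{G^1}$ is the order of any maximal isotropic subgroup of $X_{\tilde\phi}$, for $c_{\tilde\phi}$ as well as for $c_{\tilde\Pi}$. So it is divisible by $|Y|$. By Lemmas \ref{one} and \ref{primary} it is also divisible by $|X_0|$, which is prime to $|Y|$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{red}]
1) Let $\pi\in L(\Pi)$ and take $\tilde\Pi$ as above. The constituents of $r_\ell\tilde\Pi$ other than $\Pi$ have greater $h$. They are not twists of $\Pi$, so their $L$-packets do not meet $L(\Pi)$. The components of $\tilde\Pi|_{G^1}$ are integral and conjugate under $G$. So their reductions all contain the same number $t$ of members of $L(\Pi)$, counted with multiplicity, and the length of $\Pi|_{G^1}$ is $t$ times that of $\tilde\Pi|_{G^1}$. Proposition \ref{best} forces $t=1$. Hence $\pi$ differs from the reduction of some $\tilde\pi\in L(\tilde\Pi)$ by members of packets with greater $h$. We conclude by descending induction on $h$.

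If $\phi$ is a single pair, in particular if $\Pi$ is supercuspidal, then $r_\ell\tilde\Pi=\Pi$ by \eqref{eq:lift}. So $r_\ell\tilde\pi=\pi$.

2) The group $D^1$ has an open normal pro-$p$ subgroup $P$ with cyclic quotient. So the restriction to $P$ of an irreducible $\tilde\pi$ has multiplicity one, and its components form a single orbit. Reduction modulo $\ell$ is a bijection on the irreducible representations of $P$. Thus the reduction of a stable lattice of $\tilde\pi$ has the same two properties, and it is irreducible.
\end{proof}

\section{Enhanced Langlands parameters}\label{CLE}

Let $\Pi$ have as parameter a single pair $\phi=(\tau,r)$ of degree $n=md$. This covers the supercuspidal representations of $G$ and all irreducible representations of $D^*$. We allow $\ell=p$ if $m=1$. We define group schemes $\mathcal C_\phi\subset\mathcal C'$ by their points in a commutative $R$-algebra $R'$:
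\begin{align*}
\mathcal C'(R')&=\{g\in GL(\tau\otimes R')\mid\tau(w)g\tau(w)^{-1}g^{-1}\in R'^*\text{ for all }w\in W_F\},\\
\mathcal C_\phi(R')&=\{g\in\mathcal C'(R')\mid\det(g)^r=1\}.
\end{align*}
The scalars in $\mathcal C_\phi$ form the group scheme $\mu_n$. For $R=\mathbb C$, the group $\mathcal C_\phi$ is the centralizer in $SL_n(\mathbb C)$ of the projective Langlands parameter, used in \cite{HS}, \cite{ABPS} after Vogan. For $r=1$ and any $R$, it is the scheme-theoretic centralizer in $SL_n$ of the projective representation defined by $\tau$. Let $b/d$ be the Hasse invariant of $D$.

\begin{theorem}
The $L$-packet $L(\Pi)$ is in bijection with the classes of irreducible representations of the group scheme $\mathcal C_\phi$ on which $\mu_n$ acts by $z\mapsto z^{mb}$. All these representations have dimension $e_\Pi$.
\end{theorem}

\begin{proof}
As $\mathcal C'$ is the quotient of $\mathbb G_m\times\mathcal C_\phi$ by $\mu_n$, we may consider instead the irreducible representations of $\mathcal C'$ on which $\mathbb G_m$ acts by $z\mapsto z^{mb}$.

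Let $Q$ be the $\ell$-part of $F^*/B_\tau$ (trivial if $\ell=0$). By Lemma \ref{free}, $\tau=\bigoplus_{a\in Q}\tau_a$, where $W_F$ permutes the summands by translation and the $I_\chi$, $\chi\in X_\tau$, preserve each of them. A character $\eta:Q\to R'^*$ acts on $\tau_a\otimes R'$ by $\eta(a)$. This embeds $\hat Q=\Spec R[Q]$ in $\mathcal C'$. The image commutes with the smooth group $\mathcal C''$ generated by $\mathbb G_m$ and the $I_\chi$.

Let $g\in\mathcal C'(R')$. The map $w\mapsto\tau(w)g\tau(w)^{-1}g^{-1}$ is a character with open kernel, so $g\in\End_{RW_F^1}(\tau)\otimes R'$. That character therefore factors through $F^*/B_\tau$. Locally on $\Spec R'$ it is the product of a character of $Q$ and an element of $X_\tau$. Schur's lemma now gives $\mathcal C'=\hat Q\times\mathcal C''$.

The irreducible representations of $\hat Q$ are its $|Q|$ characters. Those of $\mathcal C''$ with the given action of $\mathbb G_m$ are the irreducible projective representations of $X_\tau$ for a cocycle with commutator $c_\tau^{mb}=c_\phi^b$. The radical of $c_\phi^b$ is that of $c_\phi$, and has index $e_\Pi^2$ by Theorem \ref{main}. As $|X_\tau|\neq0$ in $R$, there are $|X_\tau|/e_\Pi^2$ such representations, each of dimension $e_\Pi$. The total number is $[F^*:B_\tau]/e_\Pi^2=|L(\Pi)|$.
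\end{proof}

As over $\mathbb C$, we do not claim that the bijection is canonical. In the case $m=1$, $d=\dim\tau=\ell=2$ of \cite[\S5]{HVq}, $\tau$ is induced from a quadratic extension and $\mathcal C_\phi$ is the diagonal subgroup $\mu_4$ of $SL_2$. It has a single $R$-point, but it has two characters which are non-trivial on $\mu_2$. They account for the two members of $L(\Pi)$.

\section{Appendix: Traces and characteristic polynomials}\label{app}

Let $\ell\neq p$ be a prime number. Let $\gamma_j\in D_{N_j}^*$, $1\leq j\leq s$, be regular elements, where $d$ divides each $N_j$. We suppose that their reduced characteristic polynomials $P_j\in F[t]$ are distinct. These are irreducible and separable. For $\mathbf v\in\mathbb N^s$ put $m(\mathbf v)=\sum_jv_jN_j/d$.

\begin{proposition}\label{Phi}
Let $\Sigma$ be a finite set of relevant pairs. There are elements $f_{\mathbf v}$ of the Hecke algebras of the groups $GL_{m(\mathbf v)}(D)$ over $R$, and $u_1,\dots,u_s\in R^*$, with the following properties.

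1) On the support of $f_{\mathbf v}$, the reduced norm lies in $\prod_j(\nrd\gamma_j)^{v_j}\,(1+\mathfrak p_F)$.

2) For $V$ a representation of $GL_m(D)$ put $\Phi(V)=\sum_{m(\mathbf v)=m}\tr V(f_{\mathbf v})\,T^{\mathbf v}$. Then $\Phi:\mathcal G_R\to R[T_1,\dots,T_s]$ is a ring homomorphism.

3) Let $(\tau,r)\in\Sigma$ have degree $N$. The coefficient of $T_j$ in $\Phi(Z_D(\tau,r))$ is $0$ if $N_j\neq N$, and is $\pm u_j\tr Z_{D_N}(\tau,r)(\gamma_j)$ if $N_j=N$. The sign does not depend on $j$.
\end{proposition}

\begin{proof}
a) Extend the absolute value to an algebraic closure of $F$. Choose $\epsilon>0$ smaller than the distance between any two distinct roots of $t\prod_jP_j$; we shall decrease it in d). Let $U_{\mathbf v}$ be the set of monic $P\in F[t]$ having, for each $j$, exactly $v_j$ roots at distance $\leq\epsilon$ from each root of $P_j$, and no other root. Roots are counted with multiplicity. By continuity of roots, $U_{\mathbf v}$ is compact and open in the space $F^n$ of monic polynomials of degree $n=m(\mathbf v)d$. We give that space the Haar measure $dP$ for which $O_F^n$ has volume $1$.

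Automorphisms over $F$ are isometries and permute transitively the roots of each $P_j$. So for monic $P',P''\in F[t]$,
\begin{equation}\label{eq:U}
P'P''\in U_{\mathbf v}\iff(P',P'')\in\bigsqcup_{\mathbf v'+\mathbf v''=\mathbf v}U_{\mathbf v'}\times U_{\mathbf v''}.
\end{equation}
For $P\in U_{\mathbf v}$, the product of the roots of $P$ lies in $\prod_j(\nrd\gamma_j)^{v_j}(1+\mathfrak p_F)$. By Krasner's lemma, the field generated by any root of $P$ contains a root of some $P_j$. So every irreducible factor of $P$ has degree divisible by $d$.

\medskip
b) Let $G=GL_{m(\mathbf v)}(D)$ and let $\cp:G\to F^n$ be the reduced characteristic polynomial. Let $P\in U_{\mathbf v}$. By a), $D$ splits over the residue fields of the artinian algebra $F[t]/(P)$, hence over that algebra. So $(F[t]/(P))^d$ is a right $D$-vector space of dimension $m(\mathbf v)$, on which $t$ acts by an element $g\in G$ with minimal polynomial $P$. Thus $\cp(g)=P$, and over an algebraic closure $g$ is conjugate to a companion matrix. It follows that $\cp$ is a submersion at $g$.

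Let $dg=|\nrd g|^{-n}d^+g$, where $d^+g$ is the additive Haar measure giving volume $1$ to a maximal order. This is a Haar measure on $G$ for which the open pro-$p$ subgroups have volume in $p^{\mathbb Z}$. In a small analytic chart around $g$, the map $\cp$ is a projection $\Omega\times O_F^{n^2-n}\to\Omega$, with $\Omega$ a compact open neighbourhood of $P$, and $dg$ is a power of $q$ times the product measure. Partition $U_{\mathbf v}$ into finitely many compact open sets, each contained in such an $\Omega$. We obtain a measure $f_{\mathbf v}$, the product of $dg$ and a locally constant compactly supported function with values in $\mathbb Z[1/\sqrt p]$, such that
\[
\cp_*f_{\mathbf v}=1_{U_{\mathbf v}}(P)\,|P(0)|^{(1-n)/2}\,dP.
\]
Its support is contained in $\cp^{-1}(U_{\mathbf v})$, which gives 1). We put $f_0=1$. The $f_{\mathbf v}$, and hence $\Phi$, make sense over $\mathbb C$, $K$ and $R$.

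\medskip
c) Let $V$ be a complex representation of $G$ of finite length. Its character is a locally integrable function $\theta_V$, by \cite{HC} and, if $F$ has characteristic $p$, by \cite{Le}. The regular elements have a complement of measure zero, and on them $\theta_V(g)$ depends only on $P=\cp(g)$. Put $\Theta_V(P)=|P(0)|^{(1-n)/2}\theta_V(g)$. Then
\begin{equation}\label{eq:int}
\tr V(f_{\mathbf v})=\int_{U_{\mathbf v}}\Theta_V(P)\,dP,
\end{equation}
and the integral converges absolutely.

The Weyl discriminant of $g$ has absolute value $|\operatorname{disc}P|\,|P(0)|^{1-n}$. Moreover $\operatorname{disc}(P'P'')=\operatorname{disc}(P')\operatorname{disc}(P'')\Res(P',P'')^2$, where $\Res$ is the resultant. Let $V'$, $V''$ be representations of $GL_{m'}(D)$, $GL_{m''}(D)$. For separable $P\in U_{\mathbf v}$, the formula for induced characters \cite{vD} becomes
\[
\Theta_{V'\times V''}(P)=\sum_{P=P'P''}|\Res(P',P'')|^{-1}\,\Theta_{V'}(P')\,\Theta_{V''}(P''),
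\]
where $P'$, $P''$ are monic of degrees $m'd$, $m''d$. The Jacobian of $(P',P'')\mapsto P'P''$ is $\pm\Res(P',P'')$. Changing variables in \eqref{eq:int} and using \eqref{eq:U}, we get
\[
\tr(V'\times V'')(f_{\mathbf v})=\sum_{\mathbf v'+\mathbf v''=\mathbf v,\ m(\mathbf v')=m'}\tr V'(f_{\mathbf v'})\,\tr V''(f_{\mathbf v''}).
\]
So $\Phi$ is a ring homomorphism over $\mathbb C$, hence over $K$. It commutes with reduction. The ring $\mathcal G_R$ is generated by the $Z_D(\tau,r)$, and these lift to $K$. This gives 2).

\medskip
d) Let $\mathbf v$ be the $j$-th basis vector of $\mathbb N^s$. By Krasner's lemma, the characteristic polynomial maps the ball $\{\beta\in F[\gamma_j]:|\beta-\gamma_j|\leq\epsilon\}$ bijectively onto $U_{\mathbf v}$. As $P_j$ is separable, the Jacobian of this map is not zero at $\gamma_j$. For small $\epsilon$ it has constant absolute value on the ball, so the volume of $U_{\mathbf v}$ is a power of $q$. Then
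\[
u_j=|P_j(0)|^{(1-N_j)/2}\operatorname{vol}(U_{\mathbf v})
\]
is a power of $\sqrt p$, and is invertible in $R$.

Choose a lift $\tilde\tau$ of $\tau$ for each $(\tau,r)\in\Sigma$. Take $\epsilon$ so small that, for all $j$ and all these pairs of degree $N_j$, the character of $Z_{D_{N_j}}(\tilde\tau,r)$ is constant on the ball. The polynomials in $U_{\mathbf v}$ are irreducible and separable. So \eqref{eq:int} and the character identity of \S\ref{ss:class} give
\[
\tr Z_D(\tilde\tau,r)(f_{\mathbf v})=\pm u_j\tr Z_{D_{N_j}}(\tilde\tau,r)(\gamma_j).
\]
Reducing this equality and using \eqref{eq:lift}, we get 3).
\end{proof}

\end{document}
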